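\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\opt}{\mathit{OPT}}
\newcommand{\Sinit}{S_{\mathrm{init}}}
\newcommand{\goff}{\bar{\gamma}_{\mathrm{off}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rank}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\SetArgSty{textnormal}
\SetKwProg{myproc}{procedure}{}{}

\title{A Short Analysis of Multi-Pass Streaming Algorithms for Submodular
Maximization with Matchoid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Thiery and Ward proved that streaming local search finds a
$(p+1+\e)$-approximate maximum of a monotone submodular function over a
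$p$-matchoid of rank $k$, using $O(p/\e)$ passes and $O(k)$ stored elements,
without knowing $\e$. We give a short, self-contained proof. The exchange-graph
lemma on which their analysis rests is replaced by a count of the rank and the
nullity of a single set, and their nonlinear recurrence is replaced by a
telescoping sum. The resulting bound after $i$ passes is
$p+1+\frac{4p^2}{(p+1)i}$, which contains both their bound for matroids and
their bound for matchoids. The same two steps, applied to several disjoint
solutions, give their $(p+1+\goff+O(\e))$-approximation for non-negative
functions, where $\goff$ is the ratio of an offline algorithm. Here the streaming
phase becomes deterministic, and the storage falls from $O(p^3k\log k/\e^3)$ to
$O(pk\log k/\e^2)$ elements.
\end{abstract}

\section{Introduction}

Submodular functions model objectives with diminishing returns, such as coverage
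or the quality of a summary. Let $X$ be a finite set and
$f:2^X\to\mathbb{R}_{\ge0}$. We write $S+x$ for $S\cup\{x\}$ and $f(x\mid S)$ for
$f(S+x)-f(S)$. The function $f$ is \emph{submodular} if
$f(x\mid S)\ge f(x\mid U)$ whenever $S\subseteq U$ and $x\notin U$. It is
\emph{monotone} if no marginal value $f(x\mid S)$ is negative.

A \emph{$p$-matchoid} on $X$ consists of matroids $\cM_\ell=(X_\ell,\cI_\ell)$
such that every element of $X$ lies in at most $p$ of the sets
$X_\ell\subseteq X$. A set $S$ is \emph{feasible} if $S\cap X_\ell\in\cI_\ell$
for all $\ell$. Examples are intersections of $p$ matroids and matchings in
hypergraphs of rank $p$. We denote by $k\ge1$ the largest size of a feasible set,
and by $\opt$ a feasible set maximizing $f$. An element that is infeasible by
itself can be dropped on arrival, so we assume that there are none.

In the multi-pass streaming model, each pass presents the elements of $X$ once,
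in an arbitrary order that may change from pass to pass. The algorithm has
oracles for $f$ and for the matroids, and its memory is measured in stored
elements. For monotone $f$, the offline greedy algorithm has ratio
$p+1$~\cite{FNW}. Huang, Thiery and Ward~\cite{HTW} showed that $O(p/\e)$ passes
and $O(k)$ memory are enough to come within $\e$ of this ratio. Their algorithm
is very simple, and our aim is to give it an equally simple proof.

\subsection{Our Results}

For monotone functions we analyze the algorithm of~\cite{HTW} and prove that its
solution $S_i$ after $i$ passes satisfies
\[
f(\opt)\le\Bigl(p+1+\frac{4p^2}{(p+1)\,i}\Bigr)f(S_i)\qquad\text{for every }i\ge1 .
\]
This is Theorem~\ref{thm:monotone}. It implies the bounds $2+2/i$ for matroids and
$p+1+4p/i$ for $p$-matchoids, which are Theorems~2 and~3 of~\cite{HTW}.

The proof has two steps. The first bounds the cost of the exchanges that the
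algorithm declines. In~\cite{HTW} this is done by quoting a charging lemma of
Chekuri, Gupta and Quanrud~\cite[Lemma~9]{CGQ}. Its proof records the history of
the exchanges in an acyclic digraph for each matroid, and then uses a further
lemma on matroids and digraphs to assign accepted elements to optimal ones. We
construct no digraph and no assignment. We fix a matroid and a level $t$, and look
at the set $H$ of accepted elements of value above $t$. The declined exchanges that
cost more than $t$ number at most $\rk(H)$, and the performed ones at most
$|H|-\rk(H)$. Adding the two counts and integrating over $t$ gives everything we
need (Lemma~\ref{lem:price}).

The second step combines the passes. In~\cite{HTW} one balances the cases of large
and small progress, which leads to a nonlinear recurrence for the parameters and
the ratio. We choose explicit parameters for which the inequalities of the passes
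telescope (Lemma~\ref{lem:telescope}). The recursive parameters of~\cite{HTW} satisfy
the same bound; Appendix~\ref{app:schedule} checks this, but nothing else depends
on it.

The inequality for one pass is linear in the values of the solutions, so it can be
averaged over several runs. This yields the result of~\cite[Theorem~4]{HTW} for
non-negative functions (Theorem~\ref{thm:general}). For that result we change the
algorithm: it has no random buffer, makes no guesses of $f(\opt)$, and stores fewer
elements. Apart from the basic properties of matroid rank and
circuits~\cite{Schrijver}, the paper uses no outside result.

\subsection{Related Work}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Objective & Source & Ratio & Passes & Stored elements\\
\midrule
monotone & \cite{CK,CGQ} & $4p$ & $1$ & $O(k)$\\
 & \cite{HTW} & $p+1+4p/i$ & $i$ & $O(k)$\\
 & Theorem~\ref{thm:monotone} & $p+1+4p^2/((p+1)i)$ & $i$ & $O(k)$\\
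\midrule
non-negative & \cite{FKK} & $4p+2-o(1)$ & $1$ & $O(k)$\\
 & \cite{HTW} & $p+1+\goff+O(\e)$ & $O(p/\e)$ & $O(p^3k\log k/\e^3)$\\
 & Theorem~\ref{thm:general} & $p+1+\goff+O(\e)$ & $O(p/\e)$ & $O(pk\log k/\e^2)$\\
\bottomrule
\end{tabular}
\caption{Streaming guarantees for a $p$-matchoid in adversarial order.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} lists the closest results. The exchange rule studied here
was analyzed for linear objectives over matroid intersections by Badanidiyuru
Varadaraja~\cite{Buyback}. Chakrabarti and Kale~\cite{CK} extended it to submodular
objectives and to several passes. Chekuri, Gupta and Quanrud~\cite{CGQ} treated
matchoids and introduced the incremental values, exit values and additive
thresholds that we use. The bookkeeping in Lemma~\ref{lem:values} and
in~\eqref{eq:accepted} is theirs. The statement of Lemma~\ref{lem:pass} and the
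idea of lowering the exchange parameter from pass to pass come from~\cite{HTW}.

The digraph lemma also underlies later analyses, including the subsampling
algorithm of Feldman, Karbasi and Kazemi~\cite{FKK} and the multi-pass local search
of Feldman, Liu, Norouzi-Fard, Svensson and Zenklusen~\cite{FLNSZ}. Comparing
weights through the ranks of level sets is the classical way to analyze the matroid
greedy algorithm~\cite{Edmonds}. It appears in the streaming setting, for other
algorithms, in~\cite{GJS} and in the single-pass part of~\cite{FLNSZ}. We do not
know of an earlier use of rank together with nullity to replace the charging lemma
for matchoids. The weighted sum in Lemma~\ref{lem:telescope} is of a kind familiar
from the Frank--Wolfe method with steps of order $1/i$~\cite{Jaggi}.

For a single matroid, better ratios are now known. The ratio $e/(e-1)+\e$ was
reached with $O(1/\e^3)$ passes in~\cite{FLNSZ}, and with $O(1/\e)$ passes by
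Hajiaghayi, Mittal and Monemizadeh~\cite{HMM}, whose algorithm is randomized and
uses a family of non-oblivious potentials. Fewer passes suffice when the order is
random~\cite{FLNSZ,BFLS}. These results do not cover matchoids in adversarial order.

Handling non-monotone objectives through disjoint solutions goes back at least to
Gupta, Roth, Schoenebeck and Talwar~\cite{GRST}. Single-pass versions were given
in~\cite{CGQ}, by Haba, Kazemi, Feldman and Karbasi~\cite{Haba}, and by Alaluf,
Ene, Feldman, Nguyen and Suh~\cite{Alaluf}. Section~\ref{sec:general} applies this
idea across passes. A threshold proportional to the current value divided by $k$,
as in that section, was used by Kuhnle~\cite{Kuhnle}.

\section{The multi-pass streaming algorithm}
\label{sec:algorithm}

We keep the solution $S$ as a list, in order of insertion. The \emph{incremental
value} of $s\in S$ is
\[
\nu(s,S)=f\bigl(s\mid\{s'\in S: s'\text{ precedes }s\}\bigr).
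\]
By telescoping and by submodularity, respectively,
\begin{gather}
f(S)=f(\emptyset)+\sum_{s\in S}\nu(s,S),\label{eq:sum}\\
\nu(s,S)\ge\nu(s,U)\quad\text{if $S$ is a sublist of $U$ and $s\in S$.}
\label{eq:sublist}
\end{gather}

The solution starts as the empty list and changes only through the procedure
\textsc{Offer} of Algorithm~\ref{alg:monotone}. In each matroid where the new
element $x$ closes a circuit, that circuit is unique, and the procedure selects its
cheapest element other than $x$. Deleting the selected elements makes room for $x$,
so $S$ stays feasible. Their total value $\pi(x)$ is the \emph{price} of $x$. The
parameters satisfy $\beta>0$ and $\alpha\ge0$. For monotone functions, $\alpha$ is
always $0$.

\begin{algorithm}[t]
\caption{The multi-pass local search of~\cite{HTW}}
\label{alg:monotone}
\myproc{\textsc{MultipassLocalSearch}$(\beta_1,\beta_2,\dots)$}{
 $S\gets\emptyset$, $S_0\gets\emptyset$\;
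 \For{$i=1,2,\dots$}{
  \lForEach{$x\notin S_{i-1}$ in the stream}{\textsc{Offer}$(x,S,0,\beta_i)$}
  $S_i\gets S$\;
 }
}
\BlankLine
\myproc{\textsc{Offer}$(x,S,\alpha,\beta)$}{
 \ForEach{$\ell$ such that $(S+x)\cap X_\ell$ contains a circuit of $\cM_\ell$}{
  $c_\ell\gets$ an element $c\ne x$ of this circuit minimizing $\nu(c,S)$\;
 }
 $C_x\gets$ the set of selected elements $c_\ell$, and
 $\pi(x)\gets\sum_{c\in C_x}\nu(c,S)$\;
 \eIf{$f(x\mid S)\ge\alpha+(1+\beta)\pi(x)$}
  {\emph{accept} $x$: delete $C_x$ from $S$ and append $x$\;}
  {\emph{reject} $x$\;}
}
\end{algorithm}

\begin{lemma}\label{lem:values}
The incremental value of an element is non-negative and does not decrease while the
element stays in $S$. An accepted element $x$ enters with incremental value at least
$\pi(x)$, and increases $f(S)$ by at least $\alpha+\beta\pi(x)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:sublist}, an exchange does not lower the values of the elements that
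stay. The new element gets the value
$f(x\mid S\setminus C_x)\ge f(x\mid S)\ge\alpha+(1+\beta)\pi(x)$. By induction, all
values and prices are therefore non-negative. In~\eqref{eq:sum}, the exchange adds
this term, removes terms of total value $\pi(x)$, and lowers no other term.
\end{proof}

For the rest of this section, fix one \emph{pass}. By this we mean any sequence of
offers, with a common $\beta$, of distinct elements outside the starting list
$\Sinit$. The threshold may vary from offer to offer, and from now on $\alpha$
denotes an upper bound on it. Let $\tilde S$ be the final list and $N$ the set of
elements accepted during the pass. Let $A$ be the list $\Sinit$ followed by $N$ in
order of acceptance. For $a\in A$, let $w(a)$ be the last incremental value of $a$,
taken just before its deletion or else at the end of the pass. By
Lemma~\ref{lem:values}, this is also its largest value in the pass. We write $w(Y)$
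and $\pi(Y)$ for sums over a set $Y$.

The solution is always a sublist of $A$, so $w(a)\ge\nu(a,A)$
by~\eqref{eq:sublist}. The elements deleted in favor of $x\in N$ contribute exactly
$\pi(x)$ to $w(A)$. Hence~\eqref{eq:sum} and Lemma~\ref{lem:values} give
\begin{equation}\label{eq:accepted}
f(A)\le f(\emptyset)+w(A)=f(\tilde S)+\pi(N)
\qquad\text{and}\qquad
\beta\,\pi(N)\le f(\tilde S)-f(\Sinit).
\end{equation}
The next lemma is the heart of the analysis.

\begin{lemma}\label{lem:price}
If $T$ is a feasible set of elements rejected in the pass, then
$\pi(T)+\pi(N)\le p\,w(A)$.
\end{lemma}
\begin{proof}
Let $\pi_\ell(x)$ be the value $\nu(c_\ell,S)$ found when $x$ was offered, or $0$ if
$x$ closed no circuit in $\cM_\ell$. Then
$\pi_\ell(x)\le\pi(x)\le\sum_{\ell'}\pi_{\ell'}(x)$.

Fix $\ell$ and $t\ge0$. Put $H=\{a\in A\cap X_\ell: w(a)>t\}$, and call $x$
\emph{expensive} if $\pi_\ell(x)>t$. Since $c_\ell$ is a cheapest choice, all other
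elements of the circuit closed by an expensive $x$ lie in $H$. So, in $\cM_\ell$,
\emph{an expensive element is spanned by elements of $H$ that entered the solution
before it was offered.} This has two consequences.
\begin{itemize}
\item The expensive elements of $T$ form an independent set spanned by $H$. There
are at most $\rk_\ell(H)$ of them.
\item An expensive $x\in N$ belongs to $H$, because $w(x)\ge\pi(x)>t$. If we build
up $H$ in the order of $A$, then adding $x$ does not raise the rank. There are
at most $|H|-\rk_\ell(H)$ such elements.
\end{itemize}
Adding the two counts, we get
\[
|\{x\in T\cup N:\pi_\ell(x)>t\}|\le|\{a\in A\cap X_\ell:w(a)>t\}|.
\]
Integration over $t\ge0$ gives $\pi_\ell(T)+\pi_\ell(N)\le w(A\cap X_\ell)$. Now sum
over $\ell$, and recall that each element lies in at most $p$ of the sets $X_\ell$.
\end{proof}

\begin{lemma}\label{lem:pass}
If $T$ is a feasible set of elements rejected in the pass, then
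\[
f(T\cup A)-k\alpha\le(p+1+p\beta)\,f(\Sinit)
+\frac{p(1+\beta)^2}{\beta}\bigl(f(\tilde S)-f(\Sinit)\bigr).
\]
\end{lemma}
\begin{proof}
Each $x\in T$ was rejected by some solution $S\subseteq A$, so
$f(x\mid A)\le f(x\mid S)\le\alpha+(1+\beta)\pi(x)$. Therefore
\begin{align*}
f(T\cup A)-k\alpha
&\le f(A)+(1+\beta)\,\pi(T) &&\text{(submodularity, $|T|\le k$)}\\
&\le f(A)+(1+\beta)\bigl(p\,w(A)-\pi(N)\bigr) &&\text{(Lemma~\ref{lem:price})}\\
&\le (p+1+p\beta)\,f(\tilde S)+(p+p\beta-\beta)\,\pi(N).
\end{align*}
The last line holds because, by~\eqref{eq:accepted}, both $f(A)$ and $w(A)$ are at
most $f(\tilde S)+\pi(N)$. With $\Delta=f(\tilde S)-f(\Sinit)$, substitute
$f(\tilde S)=f(\Sinit)+\Delta$ and $\pi(N)\le\Delta/\beta$. The coefficient of
$\Delta$ becomes $2p+p\beta+p/\beta=p(1+\beta)^2/\beta$.
\end{proof}

\section{Analysis of the algorithm for monotone functions}
\label{sec:monotone}

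In pass $i$ we use
\begin{equation}\label{eq:beta}
\beta_i=\frac bi,\qquad\text{where }b=\frac{2p}{p+1}.
\end{equation}
With this choice the inequalities of Lemma~\ref{lem:pass} telescope.

\begin{lemma}\label{lem:telescope}
Let $d\ge1$. Suppose that the real numbers $V$ and $0\le v_0\le v_1\le\dots\le v_d$
satisfy
\begin{equation}\label{eq:step}
V\le(p+1+p\beta_i)\,v_{i-1}+\frac{p(1+\beta_i)^2}{\beta_i}\,(v_i-v_{i-1})
\qquad(1\le i\le d),
\end{equation}
with $\beta_i$ as in~\eqref{eq:beta}. Then
$V\le\bigl(p+1+\frac{4p^2}{(p+1)d}\bigr)v_d$.
\end{lemma}
\begin{proof}
Let $q_i=(i+1)(i+b^2)$. Then $q_i-q_{i-1}=2i+b^2$ and
$q_i=(i+b)^2+i(b-1)^2\ge(i+b)^2$. Multiplying~\eqref{eq:step} by
$\frac{2i}{p+1}=\frac{ib}{p}$ gives
\[
\frac{2i}{p+1}\,V\le(2i+b^2)\,v_{i-1}+(i+b)^2(v_i-v_{i-1})\le q_iv_i-q_{i-1}v_{i-1}.
\]
Summing over $i$ gives $\frac{d(d+1)}{p+1}V\le q_dv_d$, that is,
$V\le(p+1)(1+b^2/d)\,v_d$.
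\end{proof}

\begin{theorem}\label{thm:monotone}
Let $f$ be non-negative, monotone and submodular. On any $p$-matchoid of rank $k$,
Algorithm~\ref{alg:monotone} with the parameters~\eqref{eq:beta} stores at most $2k+1$
elements, and for every $i\ge1$ its solution $S_i$ is feasible and satisfies
\[
f(\opt)\le\Bigl(p+1+\frac{4p^2}{(p+1)\,i}\Bigr)f(S_i)
\le\Bigl(p+1+\frac{4p}{i}\Bigr)f(S_i).
\]
In particular, the ratio is at most $p+1+\e$ after $\lceil4p/\e\rceil$ passes. For a
matroid, $\beta_i=1/i$ and the ratio is at most $2+2/i$.
\end{theorem}
\begin{proof}
In each pass, apply Lemma~\ref{lem:pass} with $\alpha=0$ and $T=\opt\setminus A$. By
monotonicity, $f(T\cup A)\ge f(\opt)$. So~\eqref{eq:step} holds with $V=f(\opt)$ and
$v_i=f(S_i)$, and these values are non-decreasing by Lemma~\ref{lem:values}. Now apply
Lemma~\ref{lem:telescope}. In pass $i$ the algorithm stores only $S_{i-1}$, $S$ and
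the current element.
\end{proof}

The parameters depend neither on $\e$ nor on the total number of passes, so the
algorithm may be stopped at any time. After each pass it can also evaluate the
right-hand side of~\eqref{eq:step}, which certifies an upper bound on $f(\opt)$.

\section{A multi-pass algorithm for non-negative submodular functions}
\label{sec:general}

Monotonicity was used only to conclude that $f(T\cup A)\ge f(\opt)$. Without it, a
single set $A$ can destroy the value of $T$, but disjoint sets cannot all do so. If
$A^1,\dots,A^r$ are pairwise disjoint, then submodularity and non-negativity give
\[
\sum_{j=1}^r\bigl(f(T\cup A^j)-f(T)\bigr)\ge f(T\cup A^1\cup\dots\cup A^r)-f(T)\ge-f(T),
\]
and hence
\begin{equation}\label{eq:disjoint}
\frac1r\sum_{j=1}^r f(T\cup A^j)\ge\Bigl(1-\frac1r\Bigr)f(T).
\end{equation}

Algorithm~\ref{alg:general} therefore keeps $r$ solutions and gives each element to
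the first one that accepts it. Accepted elements are stored in a set $B$ and never
offered again. At the end, $B$ is handed to an algorithm \textsc{Offline}, which we
assume returns a feasible subset of $B$ whose expected value is at least $1/\goff$
times that of the best one. As in~\cite{HTW}, the rank $k$ is given to the algorithm.

\begin{algorithm}[t]
\caption{Multi-pass local search with disjoint solutions}
\label{alg:general}
\myproc{\textsc{DisjointLocalSearch}$(\e)$}{
 $d\gets\lceil4p/\e\rceil$, $r\gets1+\lceil p/\e\rceil$\;
 in one pass, find a best feasible set $S^0$ of size at most one, and let
 $\tau\gets f(S^0)$\;
 \lIf{$\tau=0$}{\Return $S^0$}
 set $B,S^1,\dots,S^r$ to $\emptyset$\;
 \For{$i=1$ \KwTo $d$}{
  \ForEach{$x\notin B$ in the stream}{
   \For{$j=1$ \KwTo $r$}{
    \textsc{Offer}$\bigl(x,\,S^j,\,\e(\tau+f(S^j))/k,\,\beta_i\bigr)$, with $\beta_i$
    from~\eqref{eq:beta}\;
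    \lIf{$x$ was accepted}{add $x$ to $B$ and go to the next element}
   }
  }
 }
 $S'\gets\textsc{Offline}(B)$\;
 \Return the best set $\bar S$ among $S^0,S^1,\dots,S^r,S'$\;
}
\end{algorithm}

\begin{theorem}\label{thm:general}
Let $f$ be non-negative and submodular, and let $0<\e\le1$. On any $p$-matchoid of
rank $k$, Algorithm~\ref{alg:general} makes at most $\lceil4p/\e\rceil+1$ passes,
stores $O(pk\log(k+1)/\e^2)$ elements, and returns a feasible set $\bar S$ with
\[
f(\opt)\le(p+1+\goff+8\e)\,\E[f(\bar S)].
\]
Only \textsc{Offline} may use randomness.
\end{theorem}
\begin{proof}
A non-negative submodular function is subadditive, so $f(\opt)\le k\tau$. This settles
the case $\tau=0$. Otherwise, by Lemma~\ref{lem:values}, each acceptance into $S^j$
multiplies $\tau+f(S^j)$ by at least $1+\e/k$. This quantity stays between $\tau$ and
$(k+1)\tau$, so $S^j$ accepts $O(k\log(k+1)/\e)$ elements in the whole run. The $r$
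solutions are contained in $B$, and the bound on storage follows.

Take $B$ and $M=\max_{0\le j\le r}f(S^j)$ at the end of the run, and let
$T=\opt\setminus B$. Every element of $T$ was rejected by each of $S^1,\dots,S^r$ in
every pass, and every threshold was at most $2\e M/k$. In pass $i$, the elements
offered to $S^j$ are distinct and lie outside its starting list, so
Lemma~\ref{lem:pass} applies to $S^j$ and $T$. The corresponding sets $A^1,\dots,A^r$
are disjoint, since no element is accepted twice. Let $v_i$ be the average of
$f(S^1),\dots,f(S^r)$ after pass $i$, with $v_0=f(\emptyset)$. Averaging
Lemma~\ref{lem:pass} over $j$ and using~\eqref{eq:disjoint} gives~\eqref{eq:step} with
\[
V=\Bigl(1-\frac1r\Bigr)f(T)-2\e M .
\]
By Lemma~\ref{lem:telescope}, $V\le(p+1+\e)v_d\le(p+1+\e)M$. Since
$\frac r{r-1}\le1+\e/p$, we obtain
\[
f(T)\le(1+\e/p)(p+1+3\e)\,M\le(p+1+8\e)\,M .
\]
Finally, $\opt\cap B$ is a feasible subset of $B$, so
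\[
f(\opt)\le f(T)+f(\opt\cap B)\le(p+1+8\e)\,M+\goff\,\E[f(S')].
\]
Both $M$ and $f(S')$ are at most $f(\bar S)$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alaluf}
N.~Alaluf, A.~Ene, M.~Feldman, H.~L. Nguyen, and A.~Suh.
Optimal streaming algorithms for submodular maximization with cardinality constraints.
In \emph{Proc. ICALP}, 2020. arXiv:1911.12959.

\bibitem{Buyback}
A.~Badanidiyuru Varadaraja.
Buyback problem: approximate matroid intersection with cancellation costs.
In \emph{Proc. ICALP}, 2011.

\bibitem{BFLS}
N.~Buchbinder, M.~Feldman, S.~Liu, and S.~Sarkar.
Semi-streaming algorithms for submodular maximization under random arrival order.
arXiv:2605.14296, 2026.

\bibitem{CK}
A.~Chakrabarti and S.~Kale.
Submodular maximization meets streaming: matchings, matroids, and more.
\emph{Mathematical Programming}, 154:225--247, 2015.

\bibitem{CGQ}
C.~Chekuri, S.~Gupta, and K.~Quanrud.
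Streaming algorithms for submodular function maximization.
In \emph{Proc. ICALP}, pages 318--330, 2015. arXiv:1504.08024.

\bibitem{Edmonds}
J.~Edmonds.
Matroids and the greedy algorithm.
\emph{Mathematical Programming}, 1:127--136, 1971.

\bibitem{FKK}
M.~Feldman, A.~Karbasi, and E.~Kazemi.
Do less, get more: streaming submodular maximization with subsampling.
In \emph{Proc. NeurIPS}, 2018. arXiv:1802.07098.

\bibitem{FLNSZ}
M.~Feldman, P.~Liu, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen.
Streaming submodular maximization under matroid constraints.
In \emph{Proc. ICALP}, 2022. arXiv:2107.07183.

\bibitem{FNW}
M.~L. Fisher, G.~L. Nemhauser, and L.~A. Wolsey.
An analysis of approximations for maximizing submodular set functions II.
\emph{Mathematical Programming Study}, 8:73--87, 1978.

\bibitem{GJS}
P.~Garg, L.~Jordan, and O.~Svensson.
Semi-streaming algorithms for submodular matroid intersection.
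In \emph{Proc. IPCO}, 2021. arXiv:2102.04348.

\bibitem{GRST}
A.~Gupta, A.~Roth, G.~Schoenebeck, and K.~Talwar.
Constrained non-monotone submodular maximization: offline and secretary algorithms.
In \emph{Proc. WINE}, 2010.

\bibitem{Haba}
R.~Haba, E.~Kazemi, M.~Feldman, and A.~Karbasi.
Streaming submodular maximization under a $k$-set system constraint.
In \emph{Proc. ICML}, 2020. arXiv:2002.03352.

\bibitem{HMM}
M.~Hajiaghayi, D.~Mittal, and M.~Monemizadeh.
Near-optimal streaming submodular maximization over matroids.
arXiv:2612.11684, 2026.

\bibitem{HTW}
C.-C. Huang, T.~Thiery, and J.~Ward.
Improved multi-pass streaming algorithms for submodular maximization with matroid
constraints. In \emph{Proc. APPROX/RANDOM}, 2020.
Theorem numbers refer to arXiv:2102.09679.

\bibitem{Jaggi}
M.~Jaggi.
Revisiting Frank--Wolfe: projection-free sparse convex optimization.
In \emph{Proc. ICML}, 2013.

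\bibitem{Kuhnle}
A.~Kuhnle.
Quick streaming algorithms for maximization of monotone submodular functions in linear
time. In \emph{Proc. AISTATS}, 2021.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\end{thebibliography}

\appendix

\section{Calculations for the original parameters}
\label{app:schedule}

For $p=1$, the parameters~\eqref{eq:beta} are those of~\cite[Theorem~2]{HTW}. For
general $p$, \cite[Theorem~3]{HTW} takes $\beta_1=1$ and $\gamma_1=4p$, and for $i>1$,
writing $\gamma=\gamma_{i-1}$,
\[
\beta_i=\frac{\gamma-1-p}{\gamma-1+p},\qquad
\gamma_i=\frac{4p\gamma(\gamma-1)}{(\gamma-1+p)^2}.
\]
We show that with these parameters
$f(\opt)\le\gamma_if(S_i)$ and $\gamma_i\le p+1+\frac{4p^2}{(p+1)i}$. Thus
Theorem~\ref{thm:monotone} holds for them as well.

Put $h_i=\gamma_i-p-1$, so that $h_1=3p-1$. For $i>1$ and $h=h_{i-1}$, the recurrence
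reads
\[
h_i=\frac{h\bigl((3p-1)h+4p^2\bigr)}{(h+2p)^2},
\qquad\text{so}\qquad
\frac1{h_i}-\frac1h=\frac{h+p+1}{(3p-1)h+4p^2}.
\]
The first formula shows that all $h_i$, and hence all $\beta_i$, are positive. Since
$4p^2-(3p-1)(p+1)=(p-1)^2\ge0$, both $1/h_1$ and the difference in the second formula
are at least $\frac{p+1}{4p^2}$. Therefore $h_i\le\frac{4p^2}{(p+1)i}$.

Next, Lemma~\ref{lem:pass} with $T=\opt\setminus A$ and $\alpha=0$ rearranges to
\[
\beta_if(\opt)+(p+p\beta_i-\beta_i)f(S_{i-1})\le p(1+\beta_i)^2f(S_i).
\]
For $i=1$ this gives $f(\opt)\le4pf(S_1)$. For $i>1$, inserting
$f(S_{i-1})\ge f(\opt)/\gamma$ gives
\[
\bigl(p+\beta_i(\gamma-1+p)\bigr)f(\opt)\le p\gamma(1+\beta_i)^2f(S_i).
\]
The factor on the left equals $\gamma-1$, and $1+\beta_i=\frac{2(\gamma-1)}{\gamma-1+p}$.
Hence $f(\opt)\le\gamma_if(S_i)$.

\end{document}
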